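\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\begin{document}

\begin{center}
\Large\bf On the convergence of formal Dulac series \\ at an irregular singular point of an ODE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Gontsov and Goryuchkina proved that a Dulac series satisfying an algebraic ODE converges if the linearization of the equation along the series is Fuchsian. We prove convergence under a weaker condition, which admits irregular singularities of any rank, as well as complex exponents and analytic equations. It is the best possible condition in terms of the orders of growth of the characteristic roots. Whether or not it holds, the series either converges or has an exact Gevrey order, given by a side of the Newton polygon on which the condition fails.
\end{abstract}

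\section{Introduction}

Let an ODE
\begin{equation}\label{ODE}
F(x,y,\delta y,\dots,\delta^n y)=0,\qquad \delta=x\,\frac{d}{dx},
\end{equation}
be formally satisfied by a {\it Dulac series}
$$
\varphi=\sum_{k=0}^{\infty}p_k(\ln x)\,x^{\lambda_k},\qquad p_k\in{\mathbb C}[t],\qquad
0\leqslant{\rm Re}\,\lambda_0\leqslant{\rm Re}\,\lambda_1\leqslant\dots\to+\infty,
$$
with distinct exponents $\lambda_k\in\mathbb C$. The function $F$ is either a polynomial in $x,\ln x,y_0,\dots,y_n$, or is holomorphic near a point $(0,c,0,\dots,0)$. In the second case all the exponents of $\varphi-c$ must have positive real part.

We put $t=\ln x$ and collect the exponents with the same real part $\sigma$. Any Dulac series then takes the form $u=\sum_\sigma u_\sigma(t)x^\sigma$, where $u_\sigma$ is a finite linear combination of monomials $t^qe^{{\rm i}\gamma t}$, $\gamma\in\mathbb R$. The largest $q$ is the {\it degree} of $u_\sigma$, the numbers $\gamma$ are its {\it frequencies}, and the least $\sigma$ with $u_\sigma\ne0$ is the {\it valuation} of $u$. For $\Phi=(\varphi,\delta\varphi,\dots,\delta^n\varphi)$ write
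$$
F_j:=\frac{\partial F}{\partial y_j}(x,\Phi)=a_j(t)\,x^{m_j}+\dots,\qquad d_j=\deg a_j,
$$
where $m_j$ is the valuation of $F_j$ ($m_j=+\infty$ if $F_j=0$). We always assume that $F_n\ne0$. This does not restrict the class of series $\varphi$; see the remark in Section 5.

The {\it Newton polygon} is the convex hull of the quadrants $\{X\leqslant j,\ Y\geqslant m_j\}$. Let its vertices have abscissas $j_0<\dots<j_r=n$, and let its {\it slanted sides} $S_1,\dots,S_r$ have slopes $0<\kappa_1<\dots<\kappa_r$. The linearization $\sum F_j\delta^j$ is {\it Fuchsian} if $r=0$ and {\it irregular} otherwise.

Dulac series go back to the study of limit cycles \cite{Du} and occur among the formal solutions of the Abel and Painlev\'e equations. For a polynomial $F$ and $\lambda_k=k$, R.\,Gontsov and I.\,Goryuchkina \cite{GG1} proved that $\varphi$ converges in small sectors if $r=0$ and the $a_j$ with $m_j=m_n$ are constants. They also announced a version for complex exponents. In \cite{GG2} they removed the condition on the $a_j$ for $\lambda_k=k$, even allowing rational functions $p_k$, but kept the condition $r=0$. The latter is B.\,Malgrange's condition \cite{Ma} for power series. V.\,Samovol \cite{Sa} gave a sufficient condition for Dulac series constructed by the methods of power geometry.

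Without logarithms, any slanted side can cause divergence. We show that with logarithms this is no longer true. To a slanted side $S$ with left end $(v,m_v)$ we attach the {\it characteristic polynomial}
$$
\chi_S(t,\mu)=\sum_{(j,m_j)\in S}a_j(t)\,\mu^{j-v}.
$$

{\bf Definition.} The side $S$ is {\it passive} if one of the following holds:

(a) $d_j<d_v$ for all the points $(j,m_j)\in S$ with $j>v$;

(b) the $\lambda_k$ are real, $d_j\leqslant d_v$ for all these points, and $\chi_S$ has no root $\mu$ independent of $t$.
\medskip

For real exponents the roots $\mu(t)$ of $\chi_S$ are algebraic functions. In this case $S$ is passive exactly when no root is constant and no root tends to zero as $t\to\infty$. Condition (a) says that all the roots tend to infinity.
\medskip

{\bf Theorem 1.} {\it If all the slanted sides are passive, then for some $C,\rho>0$ the series $\varphi$ converges absolutely and uniformly in the domain
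\begin{equation}\label{domain}
|x|\,(1+|\ln x|)^C\,e^{C|\arg x|}<\rho
\end{equation}
on the Riemann surface of the logarithm. In particular, it converges uniformly in any sector of finite opening and sufficiently small radius. For real exponents the factor $e^{C|\arg x|}$ can be omitted.}
\medskip

This is a consequence of the next theorem, which has no hypothesis on the polygon. Let $\|p\|$ be the sum of the moduli of the coefficients of a polynomial $p$. We say that $\varphi$ has {\it exact Gevrey order} $s>0$ if
$$
0<\limsup_{k\to\infty}\Bigl(\frac{\|p_k\|}{\Gamma(1+{\rm Re}\,\lambda_k)^s}\Bigr)^{1/{\rm Re}\,\lambda_k}<\infty .
$$

{\bf Theorem 2.} {\it Either $\varphi$ converges as in Theorem 1, or it diverges at almost every point and has exact Gevrey order $1/\kappa_i$ for some side $S_i$ that is not passive.}
\medskip

For power series no side is passive, and Theorem 2 is due to J.-P.\,Ramis \cite{Ra} in the linear case and to Y.\,Sibuya \cite[App.~2]{Si1} in general. Upper Gevrey bounds are known for series with complex exponents and no logarithms \cite{GG3}. They are also known for formal solutions in a parameter \cite{Si2}, to which the case $\lambda_k=k$ is related by the substitution $x=\varepsilon e^t$. The main new point here is the exclusion of passive sides. It comes from a Liouville type argument. The Gevrey type of $\varphi$ on the disc $|t|\leqslant R$ cannot decrease as $R$ grows, whereas a side with property (a) forces it to tend to zero.

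The following converse already holds for the class of equations and series considered in \cite{GG1}.
\medskip

{\bf Theorem 3.} {\it Let an integer $j_0\geqslant1$, rational numbers $0<\kappa_1<\dots<\kappa_r$, and polynomials $\chi_i=\sum_kc_{ik}(t)\mu^k\in{\mathbb C}[t,\mu]$ of positive degree in $\mu$ be given, where $c_{i0}\ne0$, and $c_{ik}=0$ unless $k\kappa_i\in\mathbb Z$. Suppose that some $\chi_i$ has a root $\mu$ such that $1/\mu$ is integral over ${\mathbb C}[t]$. Then there are a polynomial $F\in{\mathbb C}[x,y_0,\dots,y_n]$ and a solution $\varphi=\sum p_k(\ln x)x^k$ of exact Gevrey order $1/\kappa_i$, with the given $j_0$, the given slopes and, up to factors depending only on $t$, the given characteristic polynomials.}
\medskip

Every root satisfies $|\mu(t)|\asymp|t|^\alpha$ as $t\to\infty$, with $\alpha\in\mathbb Q$. Let the {\it profile} consist of $j_0$ and the pairs $(\kappa,\alpha)$, one for each root of each side, $\kappa$ being the slope of the side.
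\medskip

{\bf Corollary.} {\it Consider $F\in{\mathbb C}[x,y_0,\dots,y_n]$ and solutions $\sum p_k(\ln x)x^k$ with at least one non-constant $p_k$. A profile occurring in this class guarantees convergence if and only if all its numbers $\alpha$ are positive. If all the $\alpha$ are non-negative and the roots themselves are prescribed, then convergence is guaranteed if and only if no root is constant.}
\medskip

For prescribed roots, Theorems 1 and 3 leave one case open: some root tends to zero, but no root has an integral reciprocal. We do not classify this case. Example 4 shows that both answers occur in it, for coefficients $a_j$ of the same degrees.

In Section 2 the equation is reduced to a special form. Section 3 introduces weighted norms and a lemma for improving a weight, which Section 4 applies to the vertices and sides of the polygon. Theorems 1 and 2 are proved in Section 5, and Theorem 3 and the corollary in Section 6. Section 7 contains examples.

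\section{Reduction of the equation}

The two lemmas of this section adapt Malgrange's reduction \cite{Ma} and the degree estimates of \cite{GG1}, \cite{GG2}. Put $m_*=\min m_j$ and expand
$$
\sum_{m_j=m_*}a_j(t)\,\xi^j=\sum_{q,\gamma}t^qe^{{\rm i}\gamma t}L_{q\gamma}(\xi).
$$
Fix $\ell>m_n+2$ such that none of the finitely many non-zero polynomials $L_{q\gamma}$ vanishes for ${\rm Re}\,\xi\geqslant\ell$. Write $\varphi=\varphi^\circ+x^\ell\psi$, where $\varphi^\circ$ consists of the terms with ${\rm Re}\,\lambda_k\leqslant\ell$. Then $\psi$ has positive valuation. Put $D=\delta+\ell$, so that
$$
(D^j\psi)_\sigma=\Bigl(\sigma+\ell+\frac d{dt}\Bigr)^j\psi_\sigma .
$$

{\bf Lemma 1.} {\it The series $\psi$ satisfies an equation
\begin{equation}\label{red}
\sum_{j,m}a_{jm}(t)\,x^mD^j\psi=f+x^{m_n}g,\qquad g=H(z,x\psi,xD\psi,\dots,xD^n\psi).
\end{equation}
Here $\sum_ma_{jm}x^m$ is the part of $F_j$ with $m\leqslant m_n+1$, $f$ is a finite Dulac sum of valuation greater than $m_*$, $z$ is a finite collection of finite Dulac sums of positive valuation, and $H$ is a convergent power series with $H(0)=0$.}
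\medskip

{\bf Proof.} Let $\Phi^\circ=(\delta^j\varphi^\circ)_{j}$ and $\Psi=(D^j\psi)_{j}$. By Taylor's formula,
\begin{equation}\label{Taylor}
0=x^{-\ell}F(x,\Phi^\circ)+\sum_j\frac{\partial F}{\partial y_j}(x,\Phi^\circ)D^j\psi
+x^{\ell}\sum_{j,k}\widetilde F_{jk}(x,\Phi^\circ,x^\ell\Psi)\,D^j\psi\,D^k\psi,
\end{equation}
where the $\widetilde F_{jk}$ are polynomial or holomorphic together with $F$.

For any $M$, each of the series $F(x,\Phi^\circ)$ and $\frac{\partial F}{\partial y_j}(x,\Phi^\circ)$ equals its part with $\sigma\leqslant M$ plus $x^MZ(z)$, where $Z$ is a convergent series, $Z(0)=0$, and $z$ is as in the statement. This is clear for a polynomial $F$. For a holomorphic $F$, write $x$ and the components of $\Phi^\circ-(c,0,\dots,0)$ as $x^\tau z_p$, with $\tau>0$ so small that the $z_p$ have positive valuation. The Taylor terms of degree at least $k$ add up to $x^{k\tau}$ times a convergent series in $x^\tau$ and the $z_p$, and it suffices to take $k\tau>M$.

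We apply this with $M=\ell+m_n$ to $F$ and with $M=m_n+1$ to its derivatives. The latter differ from the $F_j$ by series of valuation greater than $\ell$. Finally, each term of the last sum in (\ref{Taylor}), with its factor $x^\ell$, equals
$$
x^{m_n}\cdot x^{\ell-m_n-2}\,\widetilde F_{jk}(x,\Phi^\circ,x^{\ell-1}\cdot x\Psi)\,(xD^j\psi)(xD^k\psi),
$$
which has the required form. This gives (\ref{red}). All its terms other than $f$ have valuation greater than $m_*$, hence so does $f$. {\hfill $\Box$}
\medskip

{\bf Lemma 2.} {\it There is $C>0$ such that the degree of $\psi_\sigma$ and the moduli of its frequencies do not exceed $C\sigma$. The number of monomials $t^qe^{{\rm i}\gamma t}x^\sigma$ of $\psi$ with $\sigma\leqslant N$ is bounded by a polynomial in $N$.}
\medskip

{\bf Proof.} The coefficient of $x^{\sigma+m_*}$ in (\ref{red}) gives
$$
L_\sigma\psi_\sigma:=\sum_{m_j=m_*}a_j(t)\Bigl(\sigma+\ell+\frac d{dt}\Bigr)^j\psi_\sigma=r_\sigma .
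$$
Here $r_\sigma x^\sigma$ is a linear combination of products. Their factors are terms $(D^j\psi)_\tau x^\tau$ and monomials of positive valuation from a fixed finite list. Each product contains at least one monomial from the list, so $\tau<\sigma$.

Order the monomials $t^qe^{{\rm i}\gamma t}$ in any way compatible with multiplication and such that $t\succ1$. If $t^{q'}e^{{\rm i}\gamma't}$ is the largest monomial with $L_{q'\gamma'}\ne0$, then the largest term of $L_\sigma(t^qe^{{\rm i}\gamma t})$ is
\begin{equation}\label{lead}
L_{q'\gamma'}(\sigma+\ell+{\rm i}\gamma)\,t^{q+q'}e^{{\rm i}(\gamma+\gamma')t}\ne0 .
\end{equation}
Thus $L_\sigma$ is injective. It also preserves the classes of frequencies modulo the group $\Omega$ generated by the frequencies of the $a_j$ and of the list. By induction, the frequencies of $\psi_\sigma$ lie in $\Omega$, and $\psi_\sigma=0$ unless $\sigma$ lies in the semigroup generated by the valuations of the list.

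Let $\pi(q,\gamma)$ be $q$, or plus or minus a coordinate of $\gamma$ in a basis of $\Omega$. Let $\pi(P)$ be the maximum of $\pi$ over the monomials of $P$. For the lexicographic order by $(\pi,q,\gamma)$, formula (\ref{lead}) gives $\pi(\psi_\sigma)\leqslant\pi(r_\sigma)+C_0$, with $C_0\geqslant0$ independent of $\sigma$. Choose $C_\pi$ so that $\pi\leqslant C_\pi\tau-C_0$ on each monomial of the list, $\tau$ being its valuation. Induction gives $\pi(\psi_\sigma)\leqslant C_\pi\sigma$, and both assertions follow. {\hfill $\Box$}

\section{Norms and weights}

For $R>0$ put
$$
\Bigl|\sum c_{q\gamma}t^qe^{{\rm i}\gamma t}\Bigr|_R=\sum|c_{q\gamma}|\,R^qe^{\theta\gamma}.
$$
This norm is submultiplicative, and it is multiplicative when one factor is a monomial. For $\gamma=0$ and one fixed large $R$ it was used in \cite{GG2}. In our argument $R$ has to vary.

We fix $\theta\geqslant0$ so large that, among the terms of degree $d_j$ of each $a_j$, the one with the largest frequency has more than three times the norm of all the others together.
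\medskip

{\bf Lemma 3.} {\it For all $R>0$ one has $|(D^j\psi)_\sigma|_R\leqslant(1+C+C/R)^j(\sigma+\ell)^j|\psi_\sigma|_R$. There are $R_0\geqslant1$ and $c_1,c_2>0$ such that, for $R\geqslant R_0$ and any $P$,
$$
|(D^j\psi)_\sigma|_R\geqslant2^{-j}(\sigma+\ell)^j|\psi_\sigma|_R,\qquad
|a_jP|_R\geqslant c_1R^{d_j}|P|_R,\qquad |a_j|_R\leqslant c_2R^{d_j}.
$$}

{\bf Proof.} The operator $\sigma+\ell+d/dt$ sends $p(t)e^{{\rm i}\gamma t}$ to $((\sigma+\ell+{\rm i}\gamma)p+p')e^{{\rm i}\gamma t}$, and $|p'|_R\leqslant R^{-1}\deg p\cdot|p|_R$. With Lemma 2 this proves both bounds for $D^j\psi$, the lower one for $R\geqslant2C$. For large $R$, one term of $a_j$ of degree $d_j$ has at least twice the norm of the rest of $a_j$. This gives the other two bounds. {\hfill $\Box$}
\medskip

For $s\geqslant0$ define the {\it type}
$$
T_s(R)=\limsup_{\sigma\to\infty}\bigl(|\psi_\sigma|_R\,\Gamma(1+\sigma)^{-s}\bigr)^{1/\sigma}\in[0,\infty].
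$$
By Lemma 2,
\begin{equation}\label{mono}
T_s(R)\leqslant T_s(R')\leqslant(R'/R)^C\,T_s(R)\qquad\mbox{for } R\leqslant R'.
\end{equation}
Hence the properties $T_s=0$ and $T_s<\infty$ do not depend on $R$. By the same lemma, $\varphi$ has exact Gevrey order $s$ if and only if $0<T_s<\infty$.

A {\it rate} is a non-decreasing function $\Lambda:[0,\infty)\to(0,\infty)$. For a fixed $R$ it defines a weight and a norm,
$$
W_\Lambda(\sigma)=\exp\Bigl(-\int_0^\sigma\ln\Lambda(\tau)\,d\tau\Bigr),\qquad \|u\|_\Lambda=\sum_\sigma|u_\sigma|_R\,W_\Lambda(\sigma).
$$
Monotonicity of $\Lambda$ gives $W_\Lambda(\sigma+\tau)\leqslant W_\Lambda(\sigma)W_\Lambda(\tau)$, so this norm is submultiplicative too. Put
$$
U_\Lambda(\sigma)=(\sigma+\ell)^n|\psi_\sigma|_R\,W_\Lambda(\sigma),\qquad G_\Lambda(\sigma)=|g_\sigma|_R\,W_\Lambda(\sigma).
$$
For $\Lambda(\tau)=A(1+\tau)^s$, Stirling's formula and Lemma 2 show that
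\begin{equation}\label{type}
T_s(R)<A\ \Longrightarrow\ \sum_\sigma U_\Lambda(\sigma)<\infty\ \Longrightarrow\ T_s(R)\leqslant A .
\end{equation}

The next lemma takes the place of a majorant equation. Its shifts $h$ may be negative, so the inequality in it is not a recursion.
\medskip

{\bf Lemma 4.} {\it Fix $R>0$ and rates $\Lambda_-(\tau)=A(1+\tau)^s$ and $\Lambda_+\geqslant\Lambda_-$, where $\Lambda_+\to\infty$ and $\sum U_{\Lambda_+}(\sigma)<\infty$. Suppose that there are a finite set $E\subset[-h_0,h_0]$, constants $C'$ and $\sigma_0>h_0$, numbers $c_h\geqslant0$ with $\sum c_h\leqslant1/2$, and a function $e\geqslant0$ with $\sum e(\sigma)<\infty$, such that
\begin{equation}\label{star}
U_\Lambda(\sigma)\leqslant\sum_{h\in E}\bigl(c_hU_\Lambda(\sigma-h)+C'G_\Lambda(\sigma-h)\bigr)+e(\sigma)
\end{equation}
whenever $\sigma\geqslant\sigma_0$ and $\Lambda$ is a rate with $\Lambda\geqslant\Lambda_-$ and $\Lambda(\sigma+h_0)\leqslant\Lambda_+(\sigma+h_0)$. Then $T_s(R)<\infty$. If $s>0$, then $T_s(R)\leqslant A$.}
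\medskip

{\bf Proof.} Put $Y_+=\sum U_{\Lambda_+}(\sigma)$ and $Y_*=2\bigl(Y_++C'\,\#E+\sum e(\sigma)\bigr)$. Take $K_0\geqslant\sigma_0$, put $B=\Lambda_+(K_0)$, and for $K\geqslant K_0$ define the rate
$$
\Lambda_K(\tau)=\begin{cases}\max(B,\Lambda_-(\tau)),&\tau\leqslant K,\\ \Lambda_+(\tau),&\tau>K.\end{cases}
$$
Let $Y(K)=\sum U_{\Lambda_K}(\sigma)$. The weight $W_{\Lambda_K}(\sigma)$ is continuous and non-decreasing in $K$, and for $\sigma\geqslant K$ it is a constant multiple of $W_{\Lambda_+}(\sigma)$. So $Y(K)$ is finite and continuous. Also $Y(K_0)\leqslant Y_+$, since $\Lambda_{K_0}\geqslant\Lambda_+$.

Suppose that $Y(K)\leqslant Y_*+1$. As $\Lambda_K\geqslant B$, Lemma 3 gives
$$
\|xD^j\psi\|_{\Lambda_K}\leqslant\frac{(1+C+C/R)^n(Y_*+1)}B,\qquad
\|z_p\|_{\Lambda_K}\leqslant\sum_{\sigma>0}|(z_p)_\sigma|_R\,B^{-\sigma}.
$$
These bounds do not depend on $K$ and tend to zero as $K_0\to\infty$. Since $H(0)=0$, we can fix $K_0$ so that they imply $\|g\|_{\Lambda_K}\leqslant1$.

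For $\sigma>K_0$ the inequality (\ref{star}) applies to $\Lambda_K$. For $\sigma\leqslant K_0$ we have $U_{\Lambda_K}(\sigma)\leqslant U_{\Lambda_+}(\sigma)$. Summation yields
$$
Y(K)\leqslant Y_++\tfrac12Y(K)+C'\,\#E+\sum e(\sigma),
$$
that is, $Y(K)\leqslant Y_*$. Thus $Y$ takes no value in $(Y_*,Y_*+1]$. By continuity, $Y(K)\leqslant Y_*$ for all $K$. Letting $K\to\infty$ we obtain $\sum U_{\max(B,\Lambda_-)}(\sigma)<\infty$. If $s=0$, the rate $\max(B,\Lambda_-)$ is constant. If $s>0$, it coincides with $\Lambda_-$ for large $\tau$. In both cases (\ref{type}) finishes the proof. {\hfill $\Box$}

\section{From the Newton polygon to the types}

Put $s_i=1/\kappa_i$ and $s_{r+1}=0$. Fix $i\in\{1,\dots,r+1\}$, and let $v=j_{i-1}$ and $h_n=m_n-m_v\geqslant0$. For large $\sigma$ the coefficient of $x^{\sigma+m_v}$ in (\ref{red}) gives
\begin{equation}\label{coef}
\sum_{j,h}a_{j,m_v+h}\,(D^j\psi)_{\sigma-h}=g_{\sigma-h_n}.
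\end{equation}
By convexity of the polygon, the finitely many pairs $(j,h)$ occurring here have the following properties.
\begin{itemize}
\item One has $j-v\leqslant s_ih$. Equality holds only for the points $(j,m_j)\in S_i$ or, if $i=r+1$, only for $j=n$. In the case of equality, $h>0$ unless $(j,h)=(v,0)$.
\item If $i=1$, then $h\geqslant0$. If $i>1$, then $j-v\leqslant s_{i-1}h$.
\end{itemize}

{\bf Lemma 5.} {\it Suppose that $i=1$ or $T_{s_{i-1}}=0$. Then $T_{s_i}<\infty$. If $i\leqslant r$, then moreover $T_{s_i}(R)=O(R^{\beta_i})$ as $R\to\infty$, where
$$
\beta_i=\max\Bigl\{\frac{d_j-d_v}{m_j-m_v}\ :\ (j,m_j)\in S_i,\ j>v\Bigr\}.
$$}

{\bf Proof.} Let $R\geqslant R_0$. We isolate the term $a_v(D^v\psi)_\sigma$ in (\ref{coef}), apply Lemma 3, and multiply by $(\sigma+\ell)^{n-v}W_\Lambda(\sigma)$. For large $\sigma$ and any rate $\Lambda$ this gives
\begin{equation}\label{vertex}
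U_\Lambda(\sigma)\leqslant\frac{C_1}{R^{d_v}}\Bigl(\sum_{(j,h)\ne(v,0)}|a_{j,m_v+h}|_R\;\omega_{jh}\,U_\Lambda(\sigma-h)+\omega_{nh_n}G_\Lambda(\sigma-h_n)\Bigr),
\end{equation}
where $\omega_{jh}=\sigma^{j-v}W_\Lambda(\sigma)/W_\Lambda(\sigma-h)$ and $C_1$ does not depend on $R$.

Take $\Lambda_-=A(1+\tau)^{s_i}$. If $i>1$, take $\Lambda_+=\max(\Lambda_-,\varepsilon(1+\tau)^{s_{i-1}})$. By (\ref{type}), $\sum U_{\Lambda_+}(\sigma)<\infty$ for every $\varepsilon>0$. If $i=1$, take any unbounded rate $\Lambda_+\geqslant\Lambda_-$ growing so fast that this sum is finite. Uniformly in the rates $\Lambda$ allowed in Lemma 4, as $\sigma\to\infty$ we have
$$
\omega_{jh}\leqslant(1+o(1))\cdot\begin{cases}A^{-h}\,\sigma^{j-v-s_ih},&h\geqslant0,\\ \varepsilon^{|h|}\,\sigma^{j-v-s_{i-1}h},&h<0.\end{cases}
$$
All the exponents of $\sigma$ here are non-positive. In particular, $\omega_{nh_n}$ is bounded. The coefficients in (\ref{vertex}) with $h<0$ can be made arbitrarily small by the choice of $\varepsilon$. Those with $h\geqslant0$ and $j-v<s_ih$ tend to zero. Therefore Lemma 4 applies, with $e=0$, as soon as
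$$
C_1R^{-d_v}\sum_{h>0,\ j-v=s_ih}|a_{j,m_v+h}|_R\,A^{-h}\leqslant\frac14 .
$$
This holds for large $A$. If $i\leqslant r$, the coefficients in this sum are the $a_j$ with $(j,m_j)\in S_i$, $j>v$. Then one can take $A=C_2R^{\beta_i}$ with $C_2$ independent of $R$. {\hfill $\Box$}
\medskip

The next lemma is needed only for condition (b) and Example 4. For a Laurent polynomial in $t$ and a new variable $\zeta$ put $|\sum c_{qk}t^q\zeta^k|_R=\sum|c_{qk}|R^q$.
\medskip

{\bf Lemma 6.} {\it Let the exponents be real, and let $i\leqslant r$, $s=s_i$, $\kappa=\kappa_i$. Suppose that $0<T_s(R')=O(R'^{\,\beta})$ as $R'\to\infty$, where $\beta\geqslant0$. Fix any $R>0$ and put $T=T_s(R)$, $P(t,\zeta)=\chi_{S_i}(t,T^{-\kappa}\zeta)$. Then every Laurent polynomial $Q(t,\zeta)$ satisfies
\begin{equation}\label{symbol}
|1-QP|_R+\bigl((1+\beta/R)^n-1\bigr)\,|Q|_R\,|P|_R\geqslant\frac12 .
\end{equation}}

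{\bf Proof.} Suppose that (\ref{symbol}) fails. Choose $\beta'>\beta$ so that
$$
|1-QP|_R+\eta\,|Q|_R|P|_R<\frac12,\qquad \eta=(1+\beta'/R)^n-1 .
$$
Let $\tilde\psi_\sigma$ be the part of the polynomial $\psi_\sigma$ of degree greater than $\beta'\sigma$. For every $R'>R$ we have $|\tilde\psi_\sigma|_R\leqslant(R/R')^{\beta'\sigma}|\psi_\sigma|_{R'}$. Letting $R'\to\infty$ shows that $\sum\tilde\psi_\sigma x^\sigma$ has type zero for the order $s$. On polynomials of degree at most $\beta'\sigma$ the operator $d/dt$ has norm at most $\beta'\sigma/R$. Together with Lemma 2, this gives
$$
|(D^j\psi)_\sigma-(\sigma+\ell)^j\psi_\sigma|_R\leqslant(\sigma+\ell)^j\bigl(\eta\,|\psi_\sigma|_R+(1+C/R)^n|\tilde\psi_\sigma|_R\bigr).
$$

Put $\Lambda_0=T(1+\tau)^s$ and $V_\sigma=(\sigma+\ell)^nW_{\Lambda_0}(\sigma)\psi_\sigma$, so that $|V_\sigma|_R=U_{\Lambda_0}(\sigma)$. Multiply (\ref{coef}) by $(\sigma+\ell)^{n-v}W_{\Lambda_0}(\sigma)$. For the rate $\Lambda_0$ one has $\omega_{jh}\sim T^{-h}\sigma^{j-v-sh}$. This tends to $T^{-\kappa k}$ for $(j,h)=(v+k,\kappa k)$, and to zero for the other pairs. Writing $P=\sum P_k(t)\zeta^k$, we obtain
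\begin{align*}
\Bigl|\sum_kP_kV_{\sigma-\kappa k}\Bigr|_R\leqslant{}&\eta\sum_k|P_k|_R|V_{\sigma-\kappa k}|_R+o(1)\sum_h|V_{\sigma-h}|_R\\
&+O(1)\,G_{\Lambda_0}(\sigma-h_n)+e_0(\sigma).
\end{align*}
Here $e_0$ collects the contributions of the $\tilde\psi_{\sigma-h}$, so $\sum e_0(\sigma)M^\sigma<\infty$ for every $M>0$.

Let $\zeta$ act by $(\zeta V)_\sigma=V_{\sigma-\kappa}$. The identity $V=(1-QP)V+Q(PV)$ now gives (\ref{star}) for $\Lambda=\Lambda_0$ and large $\sigma$. It holds with $\sum c_h<1/2$ and with a remainder $e_1$ that has the same property as $e_0$.

Take $\Lambda_\pm=(1\pm\varepsilon)\Lambda_0$. For the rates $\Lambda$ allowed in Lemma 4, the quotient $w=W_\Lambda/W_{\Lambda_0}$ satisfies
$$
w(\sigma)\leqslant(1-\varepsilon)^{-\sigma},\qquad \frac{w(\sigma)}{w(\sigma-h)}\leqslant(1-\varepsilon)^{-h_0}+o(1)\quad(|h|\leqslant h_0),
$$
uniformly in $\Lambda$. Multiply the inequality for $\Lambda_0$ by $w(\sigma)$. If $\varepsilon$ is small, we get (\ref{star}) for all these rates, with $e(\sigma)=(1-\varepsilon)^{-\sigma}e_1(\sigma)$ and with new coefficients whose sum is at most $1/2$. By (\ref{type}), $\sum U_{\Lambda_+}(\sigma)<\infty$. Lemma 4 gives $T\leqslant(1-\varepsilon)T$, a contradiction. {\hfill $\Box$}

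\section{Proof of the theorems on convergence and Gevrey order}

It suffices to prove Theorem 2. Suppose first that $T_{s_i}=0$ for all $i\leqslant r$; this includes the case $r=0$. Then $T_0<\infty$ by Lemma 5. By Lemma 2, the sum of the moduli of the monomials of $\psi_\sigma(\ln x)x^\sigma$ is at most
$$
|\psi_\sigma|_1\,\Bigl(e^{C\theta}\,|x|\,(1+|\ln x|)^C\,e^{C|\arg x|}\Bigr)^\sigma ,
$$
and for real exponents both exponential factors can be dropped. So $\varphi$ converges absolutely and uniformly in (\ref{domain}) if $\rho$ is small.

Otherwise let $i\leqslant r$ be the first index with $T_{s_i}\ne0$, and put $s=s_i$. By Lemma 5, $0<T_s<\infty$. Thus $\varphi$ has exact Gevrey order $1/\kappa_i$.
\medskip

{\it The side $S_i$ does not satisfy} (a). Otherwise $\beta_i<0$, and $T_s(R)\to0$ as $R\to\infty$ by Lemma 5. This contradicts (\ref{mono}), since $T_s(1)>0$.
\medskip

{\it The side $S_i$ does not satisfy} (b). Otherwise $\beta_i\leqslant0$, so $T_s(R)$ is bounded on $(0,\infty)$. By H\"older's inequality, $\ln T_s(R)$ is a convex function of $\ln R$. A convex function that is bounded above on the whole line is constant, so $T_s(R)\equiv T>0$.

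Take a disc in which all the roots $\mu(t)$ of $\chi_{S_i}$ are holomorphic and its leading coefficient does not vanish. No root is constant, so each set $\{|\mu(t)|=T^{-\kappa_i}\}$ is nowhere dense. Hence there is $t_0$ such that $\chi_{S_i}(t_0,T^{-\kappa_i}\zeta)\ne0$ for $|\zeta|=1$.

The substitution $t\mapsto t+t_0$ in the coefficients commutes with $D$. It preserves the form of (\ref{red}) and the conclusions of Lemma 2, which is all that Sections 3 and 4 use. The inequalities $|p(t\pm t_0)|_R\leqslant|p|_{R+|t_0|}$ show that the new type is bounded, hence constant, and that it equals $T$. So we may assume that $t_0=0$.

With $P$ as in Lemma 6, the function $1/P(0,\zeta)$ is holomorphic near the unit circle. A partial sum $Q(\zeta)$ of its Laurent series satisfies $|1-Q(\zeta)P(0,\zeta)|_1<1/2$. Since $P$ does not depend on $R$, we have $|1-QP|_R<1/2$ for small $R$. This contradicts (\ref{symbol}) with $\beta=0$.
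\medskip

{\it The series diverges almost everywhere.} We use the Bernstein--Walsh inequality \cite[\S5.5]{Ran} in the following form. For a compact set ${\cal K}\subset\mathbb C$ of positive area there is $C_{\cal K}$ such that
\begin{equation}\label{BW}
\|p\|\leqslant C_{\cal K}^{\deg p}\max_{\cal K}|p|\qquad\mbox{for all polynomials } p .
\end{equation}
Suppose that $\varphi$ converges on a set of positive area. Then for some $M$ the compact set
$$
{\cal K}=\{t\ :\ |t|\leqslant M,\ |p_k(t)e^{\lambda_kt}|\leqslant M\mbox{ for all }k\}
$$
has positive area. By Lemma 2, both $\deg p_k$ and $|\lambda_k|$ are $O({\rm Re}\,\lambda_k)$ for the non-zero terms. So (\ref{BW}) bounds $\|p_k\|$ by an exponential of ${\rm Re}\,\lambda_k$, which contradicts the exact order $s>0$. Theorems 1 and 2 are proved.
\medskip

{\bf Remark.} A solution of any equation with $F\not\equiv0$ also solves one with $F_n\ne0$. Indeed, if $\partial^kF/\partial y_n^k$ is the first derivative that does not vanish on $\Phi$, replace $F$ by the preceding one. If all these derivatives vanish on $\Phi$, then by Taylor's formula so do all the coefficients of $F$ as a series in $y_n$, and the order can be lowered. Thus {\it every} Dulac series satisfying a non-trivial algebraic or analytic ODE either converges or has an exact Gevrey order.

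\section{Construction of divergent solutions}

We need the usual rule for products of linear operators. For $\kappa>0$ give the term $a(t)x^m\delta^j$ the weight $m-\kappa j$. Moving $\delta$ past a coefficient only adds terms of larger weight, so the parts of least weight multiply as commuting polynomials. Hence the slanted sides of a product come from those of its factors. The characteristic polynomials for each slope multiply, up to a factor depending on $t$, and the numbers $j_0$ add.
\medskip

{\bf Proof of Theorem 3.} Put $\kappa=\kappa_i$ and
$$
b(t,\mu)=\prod(1-\mu/\mu_p)=\sum_{k=0}^Jb_k(t)\mu^k,
$$
where $\mu_p$ runs over the $J\geqslant1$ roots of $\chi_i$ with integral reciprocal, counted with multiplicity. This collection is invariant under conjugation over ${\mathbb C}(t)$, so $b_k\in{\mathbb C}[t]$. Since $b_0=1$, the quotient $\tilde\chi_i=\chi_i/b$ lies in ${\mathbb C}[t,\mu]$. The collection is also invariant under multiplication by $e^{2\pi{\rm i}\kappa}$. So $b$ and $\tilde\chi_i$ contain only powers $\mu^k$ with $k\kappa\in\mathbb Z$.

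Consider the equation
$$
F^\varepsilon:=\sum_{k=0}^Jb_k(y)\,x^{\kappa k}\delta^k(\delta y-1)-\varepsilon x=0 .
$$
It has a unique solution $\varphi^\varepsilon=t+\sum_{N\geqslant1}p_N(t,\varepsilon)x^N$ with polynomial $p_N$, because it expresses $(N+d/dt)p_N$ through the preceding coefficients. By induction, $\deg_\varepsilon p_N\leqslant N$ and $p_N(t,0)=0$. The series $w=\delta\,\partial_\varepsilon\varphi^\varepsilon|_{\varepsilon=0}=\sum_{N\geqslant1}w_N(t)x^N$ satisfies
$$
\sum_kb_k(t)\,x^{\kappa k}\delta^kw=x .
$$
Hence $w_1=1$, $\deg w_N=O(N)$, and for all $N\geqslant1$
$$
b_J\Bigl(N+\frac d{dt}\Bigr)^Jw_N=-\sum_{k<J}b_k\Bigl(N+\kappa(J-k)+\frac d{dt}\Bigr)^kw_{N+\kappa(J-k)} .
$$
For a fixed large $R$, the estimates in the proof of Lemma 3 give
$$
N\,|w_N|_R\leqslant C_3\max_{1\leqslant h\leqslant\kappa J}|w_{N+h}|_R .
$$
Starting from $N_0=1$ we find indices $N_0<N_1<\dots$ with $N_p\leqslant1+p\kappa J$ and $|w_{N_p}|_R\geqslant p!/C_3^p$. Thus $|w_N|_R$ has no exponential bound.

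We pass from $w$ to $\varphi^\varepsilon$ by the argument of Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}. Suppose that $|p_N(\cdot,\varepsilon)|_R$ has an exponential bound for each $\varepsilon$. Then one such bound holds on a compact set of values of $\varepsilon$ of positive area. Apply (\ref{BW}) in the variable $\varepsilon$ to the coefficients of $t^q$ in $p_N$, for $q\leqslant\deg w_N$. This gives an exponential bound for $|w_N|_R$, a contradiction. We fix $\varepsilon$ for which there is no such bound and put $\varphi=\varphi^\varepsilon$.

The linearization of $F^\varepsilon$ along $\varphi$ is $\sum b_k(\varphi)x^{\kappa k}\delta^{k+1}$ plus multiplication by a series of positive valuation. It has $j_0=1$ and a single slanted side, with slope $\kappa$ and characteristic polynomial $b$. Since $T_0=\infty$, Lemma 5 shows that $\varphi$ has exact Gevrey order $1/\kappa$.

Finally, put $M_p=\sum_kc_{pk}(y)x^{\kappa_pk}\delta^k$, using the coefficients of $\tilde\chi_i$ for $p=i$, and let
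$$
F=\delta^{j_0-1}M_1\cdots M_rF^\varepsilon,
$$
where $\delta$ acts as the total derivative. As $F^\varepsilon$ vanishes on $\varphi$, so does $F$. For the same reason, the linearization of $F$ is the product of $\delta^{j_0-1}$, the operators $M_p|_{y=\varphi}$, and the linearization of $F^\varepsilon$. By the product rule it has the required data. {\hfill $\Box$}
\medskip

{\bf Proof of the Corollary.} Sufficiency follows from Theorem 1 in both assertions. For necessity, we first note that $j_0\geqslant1$ in this class. Differentiating $F(x,\Phi)=0$ in $t$ gives $\sum F_j\delta^j\partial_t\varphi=0$ with $\partial_t\varphi\ne0$. If $j_0$ were zero, the term with $j=0$ would have smaller valuation than all the others.

A constant root has an integral reciprocal, so Theorem 3 gives the second assertion. For the first, let a number $\alpha$ occur $e_\alpha$ times on a side of slope $\kappa$. By the Newton--Puiseux rule at $t=\infty$, both $e_\alpha\alpha$ and $e_\alpha\kappa$ are integers. Replace the characteristic polynomial of each side by
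$$
t^N\prod_\alpha\bigl(1-t^{-e_\alpha\alpha}\mu^{e_\alpha}\bigr)
$$
with a large $N$. This preserves the profile. If some $\alpha\leqslant0$, the corresponding roots have integral reciprocals, and Theorem 3 applies. The solution it provides begins with $\ln x$, so it belongs to the class. {\hfill $\Box$}

\section{Examples}

{\bf Example 1.} Let $G$ be a polynomial, and let $\varphi=\ln x+(\mbox{terms of positive valuation})$ be a Dulac series satisfying
$$
y\,(\delta y-1)-x\,\delta^2y=x\,G(x,y).
$$
Here $F_1=t+\dots$, $F_2=-x$, and $m_0>0$. There is one slanted side, so the theorems of \cite{GG1}, \cite{GG2} do not apply to this equation. The characteristic polynomial of the side is $t-\mu$, and Theorem 1 shows that any such $\varphi$ converges.
\medskip

{\bf Example 2.} Theorem 1 also covers series that satisfy {\it no} algebraic equation with a Fuchsian linearization. Let $I(z)=\sum z^k/k!^2$, so that $zI''+I'=I$, and put
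$$
\varphi=\sum_{0\leqslant q\leqslant k}\frac{(t/x)^q}{q!}\,\frac{x^{2k}}{k!}=\sum_{j\geqslant0}I^{(j)}(xt)\,x^{2j}.
$$
Termwise differentiation gives
\begin{equation}\label{ex2}
(x\delta+t-1-2x^3)\,\varphi=(t-1)\,I(xt)+2x^2t\,I'(xt).
\end{equation}
Let $\cal O$ be the ring of rational functions of $x,t$ whose denominators are not divisible by $x$. The module ${\cal O}I(xt)+{\cal O}I'(xt)$ is Noetherian and stable under $\delta$. So the right hand side of (\ref{ex2}) is annihilated by a monic operator in ${\cal O}[\delta]$. Clear the denominators of this operator and apply it to (\ref{ex2}). The resulting equation has coefficients in ${\mathbb C}[x,t]$ and a single slanted side, with the root $\mu=1-t$. This side is passive.

The series $\varphi$ is an entire function of two independent variables $x,t$. On each hyperbola $xt=c>0$ it is an entire non-polynomial function of $x$. Hence it is transcendental over the field ${\cal F}={\mathbb C}(x,t,I(xt),I'(xt))$. By (\ref{ex2}), $\delta^j\varphi=q_j\varphi+r_j$, where $r_j\in\cal F$ and $q_j\in{\mathbb C}[x^{\pm1},t]$ has valuation $-j$. If a polynomial $F$ vanishes on $\Phi$, then $F(x,q_0Y+r_0,\dots,q_nY+r_n)=0$ identically in $Y$. Differentiation in $Y$ gives $\sum F_jq_j=0$. If $F_n\ne0$, the minimum of $m_j-j$ is therefore attained at least twice, and the polygon has a side of slope 1.
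\medskip

{\bf Example 3.} Unlike the Fuchsian theorem of \cite{GG2}, Theorem 1 does not extend to coefficients that are rational in $\ln x$. The equation $x\,\delta y+y\ln x+x=0$ has one slanted side, and this side is passive. With $\tau=-\ln x$, the equation has the solution $\sum_{k\geqslant1}R_k(\tau)x^k$, where
$$
R_1=\frac1\tau,\qquad R_{k+1}=\frac1\tau\Bigl(k-\frac d{d\tau}\Bigr)R_k .
$$
The $R_k$ are polynomials in $1/\tau$ with non-negative coefficients, and $R_{k+1}\geqslant k!\,\tau^{-k-1}$ for $\tau>0$. So this solution diverges for all $0<x<1$.
\medskip

{\bf Example 4.} Let $n=1$, let the exponents be real, and let $F_0=(t-b)+\dots$, $F_1=-t^2x+\dots$, where $b\in\mathbb C$. The root $\mu=(t-b)/t^2$ tends to zero, and for $b\ne0$ its reciprocal is not integral. For $b=-1$ divergence occurs: the series $\sum_{k\geqslant0}k!\,(xt)^{k+1}$ satisfies
$$
(t+1)(y-xt)-xt^2\,\delta y=0 .
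$$

For $|b|\geqslant1000$, however, every such solution converges. Suppose not, substitute $t\mapsto t+b$ as in Section 5, and write $T(R)=T_1(R)>0$. By Lemma 5, Lemma 6 applies with $\beta=1$ and $P=t-(t+b)^2\zeta/T(R)$.

For $R=|b|$ and $Q=1/t$, the inequality (\ref{symbol}) reads $X+(1+X)/|b|\geqslant1/2$, where $X=4|b|/T(|b|)$. Hence $T(|b|)\leqslant12|b|$.

For $R=10$ and $Q=-T(10)/(b^2\zeta)$ it reads $X-1+X/10\geqslant1/2$, where now $X=(1+10/|b|)^2+10\,T(10)/|b|^2$. Hence $T(10)\geqslant|b|^2/30>T(|b|)$, which contradicts (\ref{mono}).

\end{document}
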